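\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\cost}{\operatorname{costar}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Subwords, Costars, and Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the spherical subword complexes of an arbitrary Coxeter
group are strongly vertex decomposable. Ceballos and Doolittle showed
this for finite groups and conjectured it in general. More precisely,
a subword complex is strongly vertex decomposable if and only if it is
an iterated cone over a sphere. As a consequence, a spherical subword
complex is the unique closed pseudomanifold with the largest number of
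vertices among those with its facet-ridge graph.
\end{abstract}

\section{Introduction}

The \emph{facet-ridge graph} of a pure simplicial complex has the
facets as its nodes, two of them being adjacent if they share a
\emph{ridge}, a face of codimension one. By a theorem of Blind and
Mani~\cite{BM}, for which Kalai~\cite{Kalai} found a short constructive
proof, this graph determines a simplicial polytope. Blind and Mani
asked whether it determines every simplicial sphere, and Kalai
conjectured that it does. That conjecture is open, and we do not settle
it here.

Both proofs exploit that a polytope has many shellings. In order to
isolate what is needed, consider a pure complex $\Delta$ and a non-empty
face~$I$. The facets which contain $I$ generate the \emph{star}
$\st_\Delta(I)$, and the remaining facets generate the \emph{costar}
$\cost_\Delta(I)$. The complex is \emph{strongly shellable} if all stars
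and costars are shellable. It is \emph{strongly vertex decomposable} if
they are all vertex decomposable, which is more restrictive. (A costar
without facets imposes no condition.) Ceballos and
Doolittle~\cite[Thm.~3.1]{CD} extended the Blind--Mani theorem to pairs
of strongly shellable spheres.

Their main application concerns the subword complexes of Knutson and
Miller~\cite{KM}. These are attached to a word and an element of a
Coxeter group. They include the boundaries of cyclic polytopes, the
cluster complexes of finite type, and the multi-associahedra~\cite{CLS}.
Ceballos and Doolittle proved that the spherical subword complexes of
\emph{finite} Coxeter groups are strongly vertex decomposable. Their
argument rotates the word until a prescribed letter comes first. This
rotation, taken from~\cite{CLS}, involves the longest element of the
group, so it is not available if the group is infinite. They conjectured
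that the finiteness assumption can nevertheless be
dropped~\cite[Sect.~4]{CD}. Subsequently Yang~\cite{Yang} showed how to
reconstruct any shellable sphere from its facet-ridge graph, by a method
which does not require shellable costars.

Here we prove the conjecture of Ceballos and Doolittle, and we also
determine what happens in the non-spherical case.

\begin{thm}\label{thm:main}
For a subword complex $\Delta$ of an arbitrary Coxeter system the
following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Delta$ is strongly vertex decomposable;
\item[\rm(b)] $\Delta$ is strongly shellable;
\item[\rm(c)] $\Delta$ is the join of a (possibly empty) simplex with a
spherical subword complex.
\end{itemize}
In particular, every spherical subword complex is strongly vertex
decomposable.
\end{thm}

The proof is elementary. Knutson and Miller decompose a subword complex
by reading the word from left to right. We show that for a sphere one may
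start at \emph{any} letter and let an interval grow around it. This step
uses nothing about the group except that its generators are involutions.
In the last section we combine the resulting shellings with Kalai's
counting argument.

\section{Flips via cancellation}

Let $W$ be a group generated by a set $S$ of involutions. A word in $S$
is \emph{reduced} if no shorter word has the same product. Fix
$\pi\in W$ and a word $Q=(q_1,\dots,q_n)$ which contains a reduced word
for $\pi$ as a subword. For $F\subseteq[n]=\{1,\dots,n\}$ let
$Q\setminus F$ be the word obtained by erasing the letters at the
positions in~$F$. The \emph{subword complex} $\Delta(Q,\pi)$ is the pure
simplicial complex whose set of facets is
\[
\big\{F\subseteq[n]\ :\ Q\setminus F\text{ is a reduced word for }\pi\big\}.
\]
If $(W,S)$ is a Coxeter system, then $\Delta(Q,\pi)$ is shellable, and it
is homeomorphic to a ball or a sphere \cite[Thms.~2.5 and~3.7]{KM}. In
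particular, each ridge then lies in at most two facets. We regard
$\{\emptyset\}$ as a sphere of dimension~$-1$.

For a face $I$ and a vertex $v$ of a complex $\Delta$ we write
\[
\lk_\Delta(I)=\{G\setminus I:I\subseteq G\in\Delta\},\qquad
\del_\Delta(v)=\{G\in\Delta:v\notin G\}.
\]
Following Provan and Billera~\cite{PB}, a pure complex is \emph{vertex
decomposable} if it has just one facet, or if it has a vertex whose link
and deletion are both vertex decomposable (and so, in particular, pure).
Such a complex is shellable. A cone over a vertex decomposable complex is
vertex decomposable, since link and deletion of the apex both equal the
base.

We abbreviate $(F\setminus\{i\})\cup\{j\}$ by $F-i+j$, and use $F-i$ and
$F+j$ similarly. A vertex $i$ of a facet $F$ is \emph{flippable} in $F$
if $F-i+j$ is a facet for some $j\notin F$. Call a pure complex
\emph{closed} if every vertex of every facet is flippable. Spheres are
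closed, and so are links in closed complexes. Moreover, up to renumbering
the positions,
\[
\lk_{\Delta(Q,\pi)}(I)\ =\ \Delta(Q\setminus I,\pi).
\]
Thus links in closed subword complexes are again closed subword
complexes.

All the group theory that we need is contained in the following
observation.

\begin{lem}\label{lem:flip}
Let $F$ and $F-i+j$ be facets of $\Delta(Q,\pi)$, where $i\in F$ and
$j\notin F$. Let $G$ be a facet which agrees with $F$ at all positions
strictly between $i$ and~$j$. Then $G$ contains $i$ or~$j$.
\end{lem}

\begin{proof}
Write $\{i,j\}=\{k,l\}$ with $k<l$. Let $x$, $u$ and $y$ be the products
of those letters of $Q\setminus F$ whose positions lie before~$k$,
strictly between $k$ and~$l$, and after~$l$, respectively. The two given
facets yield
\[
x\,q_k\,u\,y\ =\ \pi\ =\ x\,u\,q_l\,y .
\]
Since $q_l$ is an involution, it follows that $q_k\,u\,q_l=u$. Suppose
that $G$ contains neither $k$ nor~$l$. Then $Q\setminus G$ uses both
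positions, and its letters between them have product~$u$. Erasing $q_k$
and $q_l$ therefore does not change the product. This is impossible, as
$Q\setminus G$ is reduced.
\end{proof}

\section{Deletions via intervals}

The deletion of a vertex cannot always be decomposed from left to right.
For instance, let $W$ be the infinite Coxeter group of type
$\widetilde A_2$ with generators $a,b,c$, and take
\[
Q=(a,b,a,b,a,c,a,c),\qquad \pi=abaca=babca=abcac .
\]
Then $\Delta(Q,\pi)$ is the $2$-sphere with the facets
\[
125,\quad 128,\quad 158,\quad 235,\quad 238,\quad 345,\quad 348,\quad 458 .
\]
Deleting the vertex $3$ leaves $125$, $128$, $158$ and $458$. If we now
delete the vertex~$1$, then the edges $25$ and $28$ become maximal, and
purity is lost. On the other hand, we may safely delete $2$ or~$4$, the
two positions next to~$3$. This is an instance of a general rule.

\begin{dfn}
Let $J\subseteq[n]$ be a possibly empty interval. A subset
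$P\subseteq J$ is a \emph{pattern} on $J$ if $P=F\cap J$ for some facet
$F$ of $\Delta(Q,\pi)$. In this case $\Gamma(J,P)$ denotes the pure
complex whose set of facets is
\[
\big\{F\setminus J\ :\ F\text{ is a facet of }\Delta(Q,\pi)
\text{ with }F\cap J=P\big\}.
\]
\end{dfn}

\begin{thm}\label{thm:interval}
If $\Delta(Q,\pi)$ is closed, then $\Gamma(J,P)$ is vertex decomposable
for every interval $J$ and every pattern $P$ on~$J$.
\end{thm}

\begin{proof}
We use induction on $n-|J|$. For $J=[n]$ the complex
$\Gamma:=\Gamma(J,P)$ equals $\{\emptyset\}$. Otherwise choose
$i\in[n]\setminus J$ such that $J':=J+i$ is an interval. At least one of
the sets $P$ and $P+i$ is a pattern on~$J'$.

If only $P$ is a pattern on $J'$, then $\Gamma=\Gamma(J',P)$. If only
$P+i$ is, then $\Gamma$ is the cone over $\Gamma(J',P+i)$ with apex~$i$.
In both cases we are done by induction.

It remains to treat the case where both are patterns. We claim that
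\[
\lk_\Gamma(i)=\Gamma(J',P+i)\qquad\text{and}\qquad
\del_\Gamma(i)=\Gamma(J',P),
\]
which completes the induction. The first equation and the inclusion
``$\supseteq$'' of the second one are immediate from the definition. For
the other inclusion let $F$ be a facet of $\Delta(Q,\pi)$ with
$F\cap J'=P+i$. We have to show that $F\setminus J'$ is a face
of~$\Gamma(J',P)$.

Since $\Delta(Q,\pi)$ is closed, it has a facet $F'=F-i+j$ with
$j\notin F$. By assumption it also has a facet $G$ with $G\cap J'=P$.
Suppose that $j\in J$. Then all positions strictly between $i$ and $j$
lie in~$J$, where $F$ and $G$ agree. Furthermore, $G$ contains neither
$i$ nor~$j$. This contradicts Lemma~\ref{lem:flip}. Hence $j\notin J'$,
so that $F'\cap J'=P$. Thus $F'\setminus J'$ is a facet of
$\Gamma(J',P)$, and it contains $F\setminus J'$.
\end{proof}

\begin{cor}\label{cor:deletion}
A closed subword complex $\Delta$ is vertex decomposable. For each of its
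vertices $v$ we have $\del_\Delta(v)=\cost_\Delta(\{v\})$, and this
complex is vertex decomposable, too.
\end{cor}

\begin{proof}
We have $\Delta=\Gamma(\emptyset,\emptyset)$. The vertex $v$ is flippable
in every facet which contains it, so each face that avoids $v$ lies in a
facet that avoids~$v$. Therefore $\emptyset$ is a pattern on $\{v\}$, and
$\del_\Delta(v)=\cost_\Delta(\{v\})=\Gamma(\{v\},\emptyset)$.
\end{proof}

\section{Costars via deletions}

Because Corollary~\ref{cor:deletion} applies to all links as well, the
step from vertices to arbitrary faces is purely formal.

\begin{thm}\label{thm:strong}
Let $W$ be any group generated by a set $S$ of involutions. Then every
closed subword complex of $(W,S)$ is strongly vertex decomposable.
\end{thm}

\begin{proof}
Let $I$ be a non-empty face of the closed subword complex~$\Delta$. The
star of $I$ is an iterated cone over the link of~$I$, which is vertex
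decomposable by Corollary~\ref{cor:deletion}.

For the costar $K:=\cost_\Delta(I)$ we use induction on~$|I|$, for all
closed subword complexes at once. The case $|I|=1$ is
Corollary~\ref{cor:deletion}. If $|I|\ge2$, pick $v\in I$ and let
$L:=\lk_\Delta(v)$. This is a closed subword complex, so some facet of
$L$ does not contain the non-empty face $I-v$. Hence $v$ is a vertex
of~$K$, and
\[
\lk_K(v)\ =\ \cost_L(I-v)
\]
is vertex decomposable by induction. Further,
\[
\cost_\Delta(\{v\})\ \subseteq\ \del_K(v)\ \subseteq\ \del_\Delta(v).
\]
By Corollary~\ref{cor:deletion} these three complexes coincide, and they
are vertex decomposable. Hence so is~$K$.
\end{proof}

It was noticed in \cite{CD} that a path with three edges is a subword
complex which is not strongly shellable: The costar of the middle edge is
disconnected. For Coxeter systems such a path, occurring in a link, turns
out to be the only obstruction.

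\begin{proof}[Proof of Theorem~\ref{thm:main}]
(c)$\Rightarrow$(a): Let $\Delta$ be the join of the simplex on a vertex
set $C$ with a spherical subword complex~$\Sigma$, and let $I$ be a
non-empty face. If $I\subseteq C$, then the costar has no facets, and the
star is an iterated cone over~$\Sigma$. Otherwise the star and the costar
of $I$ are iterated cones over the star and the costar of $I\setminus C$
in~$\Sigma$. Now apply Corollary~\ref{cor:deletion} and
Theorem~\ref{thm:strong}.

(a)$\Rightarrow$(b): Vertex decomposable complexes are shellable.

(b)$\Rightarrow$(c): For a facet $F$ let $C(F)$ be the set of its
non-flippable vertices. We claim that $C(F)=C(F')$ for adjacent facets
$F$ and $F'=F-u+u'$. By symmetry it suffices to rule out a vertex
$v\in C(F)\setminus C(F')$.

Such a vertex differs from~$u$, so it lies in~$F'$, and there is a facet
$F'-v+v'$ with $v'\notin F'$. The link of $R:=F\setminus\{u,v\}$ is a
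graph of maximal degree at most two, and it contains the edges $uv$,
$vu'$ and $u'v'$. In this graph $u$ has degree one, because $v$ is not
flippable in~$F$. In particular, $v'\ne u$. Passing from $\Delta$ to
$\cost_\Delta(F')$ removes precisely the edge $vu'$ from the link of~$R$.
Afterwards the edge $uv$ forms a connected component by itself, while
$u'v'$ is still present. But links in a shellable complex are shellable,
and a shellable graph is connected. This contradicts (b) and proves the
claim.

Since $\Delta$ is shellable, its facet-ridge graph is connected. So
$C:=C(F)$ does not depend on~$F$, and $\Delta$ is the join of the simplex
on $C$ with the subword complex $\Sigma:=\lk_\Delta(C)$. Each ridge of
$\Sigma$ lies in exactly two facets. The sum of all facets is therefore a
non-zero class in the top reduced homology of $\Sigma$ with
$\mathbb Z_2$-coefficients. Hence $\Sigma$ is not a ball, so it is a
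sphere.
\end{proof}

\section{A Certificate for Reconstruction}

We return to facet-ridge graphs. The following result shows that counting
vertices is enough to certify a proposed reconstruction of a spherical
subword complex. The competitor need not be shellable, nor even a
manifold. The method is Kalai's~\cite{Kalai}; the corresponding maximality
statement for polytopes is due to Joswig, Kaibel and K\"orner~\cite{JKK}.
We write $f_0$ for the number of vertices.

\begin{thm}\label{thm:certificate}
Let $\Delta\ne\{\emptyset\}$ be a spherical subword complex of an
arbitrary Coxeter system. Let $K$ be a pure complex in which each ridge
lies in exactly two facets, and let $\varphi$ be an isomorphism between
the facet-ridge graphs of $\Delta$ and~$K$. Then $f_0(K)\le f_0(\Delta)$.
If equality holds, then $\varphi$ is induced by a unique simplicial
isomorphism. Equality does hold if $K$ is shellable.
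\end{thm}

\begin{proof}
Identify the two graphs via~$\varphi$. The common graph is $d$-regular,
where $d$ is the size of a facet in either complex. For a vertex $x$ of
$\Delta$ or of~$K$ let $N_x$ be the set of nodes whose facets
contain~$x$. At each node of $N_x$ exactly one edge leaves~$N_x$, namely
the one for the ridge opposite to~$x$. Conversely, a node $F$ together
with an incident edge $e$ \emph{marks} one vertex in each complex, the
vertex of $F$ opposite to~$e$.

Given a linear order on the nodes, call $(F,e)$ a \emph{start} if the
other $d-1$ edges at $F$ all lead to later nodes. Each vertex $x$ of
either complex is marked by at least one start, located at the first node
of~$N_x$. Now suppose that the order is a shelling of the complex to
which $x$ belongs. Then each later facet containing $x$ shares a ridge
containing $x$ with an earlier facet. So $x$ is marked by exactly one
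start. A shelling of $\Delta$ thus has exactly $f_0(\Delta)$ starts,
which proves the inequality. If $K$ is shellable, the reverse inequality
follows in the same way.

Assume that $f_0(K)=f_0(\Delta)$, and let $v$ be a vertex of~$\Delta$. By
Corollary~\ref{cor:deletion} we can list first the facets avoiding~$v$,
in a shelling order of $\del_\Delta(v)$, and then the facets
containing~$v$, in a shelling order of $\lk_\Delta(v)$. This is a shelling
of~$\Delta$, because for each facet $F$ of the second kind the ridge
$F-v$ lies in a facet of the first kind. It has $f_0(K)$ starts, so each
vertex of $K$ is marked by exactly one of them.

Let $(F,e)$ be the start which marks~$v$, and let $y$ be the vertex of
$K$ that it marks. Then $F$ is the first node of both $N_v$ and~$N_y$. As
$N_v$ is a final segment of the order, we get $N_y\subseteq N_v$. Both
sets induce $(d-1)$-regular subgraphs. The one induced by $N_v$ is
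connected, since $\lk_\Delta(v)$ is shellable. Hence $N_y=N_v$.

In either complex a vertex $x$ is determined by~$N_x$, because any node
of $N_x$ with its leaving edge marks~$x$. So $v\mapsto y$ is well defined
and injective, and by counting it is bijective. The equations $N_y=N_v$
say that this bijection induces~$\varphi$. Every simplicial isomorphism
inducing $\varphi$ satisfies the same equations, which gives uniqueness.
\end{proof}

We end with a special case of Kalai's conjecture that our argument leaves
undecided: Can a spherical subword complex of an infinite Coxeter group
share its facet-ridge graph with a sphere that is not isomorphic to it?
By Theorem~\ref{thm:certificate} such a sphere would be non-shellable,
and it would have strictly fewer vertices.

\end{document}
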